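\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\wt}[1]{{\widetilde{#1}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pv}{pv}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}

\numberwithin{equation}{section}

\begin{document}

\title[The oscillation of the Riesz transform]{A short proof of Tolsa's lower bound for the oscillation of the Riesz transform}
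\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Tolsa's lower bound for the $L^2(\mu)$ oscillation of the codimension one Riesz transform of a Radon measure $\mu$ on a doubling ball. The proof rests on an inequality for smooth subharmonic functions, which follows from Schauder's fixed point theorem and integration by parts. It also shows that one of the hypotheses, the existence of a much smaller ball of non-negligible density, is unnecessary. We deduce Tolsa's rectifiability criterion, again without that hypothesis: if $\mu$ has growth of degree $n$ in $\R^{n+1}$, the operator $\RR_\mu$ is bounded in $L^2(\mu)$, and $\RR\mu$ has small oscillation near a suitably doubling ball, then a fixed portion of the mass lies on a uniformly $n$-rectifiable set.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with lower bounds for the oscillation of the codimension one Riesz transform of a measure, and with the rectifiability that they imply. We give a short proof of the main theorem of Tolsa's work \cite{To}, in a stronger form. The applications given there to reflectionless measures and to uniform rectifiability improve accordingly.

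Let $n\geq1$ and $K(x)=x/|x|^{n+1}$ for $x\in\R^{n+1}\setminus\{0\}$. The Riesz transform of a signed measure $\nu$, its truncations, and its maximal version are
$$\RR\nu=K*\nu,\qquad \RR_\ell\nu(x)=\int_{|x-y|>\ell}K(x-y)\,d\nu(y),\qquad \RR_*\nu=\sup_{\ell>0}|\RR_\ell\nu|.$$
On the support of $\nu$, the symbol $\RR\nu$ means the principal value $\pv\RR\nu=\lim_{\ell\to0}\RR_\ell\nu$. For a Radon measure $\mu$, the norm $\|\RR_\mu\|_{L^2(\mu)\to L^2(\mu)}$ is the supremum over $\ell>0$ of the norms of the operators $f\mapsto\RR_\ell(f\mu)$. For a ball $B=B(x,r)$ we put
$$\Theta_\mu(B)=\Theta_\mu(x,r)=\frac{\mu(B)}{r^n},\qquad \PP_\mu(B)=\PP_\mu(x,r)=\sum_{j\geq0}2^{-j}\,\Theta_\mu(2^jB),$$
and we call $B$ $(\PP_\mu,C_0)$-doubling if $0<\PP_\mu(B)\leq C_0\,\Theta_\mu(B)$. Finally, $m_{\mu,B}(f)$ is the $\mu$-mean of $f$ on $B$, and
$$M_n\mu(x)=\sup_{r>0}\Theta_\mu(x,r),\qquad \theta_\mu^{n,*}(x)=\limsup_{r\to0}\Theta_\mu(x,r).$$

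Nazarov, Tolsa, and Volberg \cite{NToV} proved that an $n$-Ahlfors regular measure in $\R^{n+1}$ with $L^2$ bounded Riesz transform is uniformly $n$-rectifiable. Harmonic measure need not satisfy any lower density bound, so its study calls for criteria which produce such a bound. Girela-Sarri\'on and Tolsa \cite{GT} found one, in which $\RR\mu$ has small oscillation on a ball and $\mu$ is close to a hyperplane there. It led to the solution of the two-phase problem for harmonic measure in \cite{AMT} and \cite{AMTV}. In \cite{To}, flatness was relaxed to the existence of one small ball with non-negligible density, and Lloret and Tolsa \cite{LT} have applied this version to the density ratios of harmonic measure. The central result of \cite{To} is its Theorem 1.2, which reads as follows.

\begin{theorema}[Tolsa]
Let $\mu$ be a Radon measure in $\R^{n+1}$ and $B_0$ a $(\PP_\mu,C_0)$-doubling ball for which $M_n(\chi_{3B_0}\mu)$ and $\RR_*(\chi_{3B_0}\mu)$ are in $L^2(\mu|_{2B_0})$. Let $\alpha,\delta_0>0$, and let $\delta_1$ be small enough in terms of $n$, $C_0$, $\alpha$. If some ball $B_1$ centered in $B_0$ satisfies
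\begin{equation}\label{eqB1}
\Theta_\mu(B_1)\geq\alpha\,\Theta_\mu(B_0)\quad\text{and}\quad \delta_0\rad(B_0)\leq\rad(B_1)\leq\delta_1\rad(B_0),
\end{equation}
then, for some $c_1=c_1(n,\alpha,\delta_0)>0$,
\begin{equation}\label{eqL2}
c_1\,\Theta_\mu(B_0)^2\,\mu(B_0)\leq\int_{2B_0}|\RR\mu-m_{\mu,2B_0}(\RR\mu)|^2\,d\mu+\int_{2B_0}(\theta_\mu^{n,*})^2\,d\mu.
\end{equation}
\end{theorema}

We will prove the following statement, in which the ball $B_1$ does not appear.

\begin{theorem}\label{teomain}
Let $\mu$ be a Radon measure in $\R^{n+1}$ and $B_0$ a ball with $\PP_\mu(B_0)<\infty$ for which $M_n(\chi_{3B_0}\mu)$ and $\RR_*(\chi_{3B_0}\mu)$ are in $L^1(\mu|_{2B_0})$. Then, for every $v\in\R^{n+1}$,
\begin{equation}\label{eqL1}
\Theta_\mu(B_0)^3\,\mu(B_0)\leq C(n)\,\PP_\mu(B_0)^2\int_{2B_0}\big(|\RR\mu-v|+\theta_\mu^{n,*}\big)\,d\mu.
\end{equation}
In particular, if $B_0$ is $(\PP_\mu,C_0)$-doubling, then \eqref{eqL2} holds with $c_1=c(n)\,C_0^{-5}$.
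\end{theorem}

This contains Theorem A with the stated dependence of the constant. Indeed, if we require $\delta_1\leq C_0^{-1}$, then \eqref{eqB1} forces $C_0^{-5}\geq\delta_0^5$.

As in \cite{To}, we call $\mu$ reflectionless if $M_n\mu$ is bounded, $\RR_\mu$ is bounded in $L^2(\mu)$, and $\RR\mu$ is constant $\mu$-a.e. The density assertion below was obtained in \cite[Corollary 1.4]{To} for measures whose Hausdorff dimension is at most slightly larger than $n$.

\begin{coro}\label{cororeflec}
If $\mu$ is a reflectionless measure in $\R^{n+1}$, then $\{x:\theta_\mu^{n,*}(x)>0\}$ has positive $\mu$-measure in every ball centered in $\supp\mu$. In particular, this set is dense in $\supp\mu$.
\end{coro}

The next result is the rectifiability criterion \cite[Theorem 1.5]{To} with the hypothesis \eqref{eqB1} deleted. In this formulation, then, nothing is needed in place of the flatness assumption of \cite{GT}.

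\begin{theorem}\label{teomain2}
Given $n$, $C_0$, $C_1$, there are $\ve,\tau>0$ with the following property. Let $\mu$ be a Radon measure in $\R^{n+1}$ and $B_0$ a $(\PP_\mu,C_0)$-doubling ball such that:
\begin{itemize}
\item[(a)] $\|\RR_\mu\|_{L^2(\mu|_{2B_0})\to L^2(\mu|_{2B_0})}\leq C_1\Theta_\mu(B_0)$, and $\Theta_\mu(x,r)\leq C_1\Theta_\mu(B_0)$ whenever $x\in2B_0$ and $0<r\leq4\rad(B_0)$;
\item[(b)] $\int_{2B_0}|\RR\mu-m_{\mu,2B_0}(\RR\mu)|^2\,d\mu\leq\ve\,\Theta_\mu(B_0)^2\,\mu(B_0)$.
\end{itemize}
Then $\mu(\Gamma\cap2B_0)\geq\tau\,\mu(B_0)$ for some uniformly $n$-rectifiable set $\Gamma$ whose constants depend only on $n$, $C_0$, $C_1$.
\end{theorem}

The proof of Theorem A in \cite{To} combines the David--Mattila lattice, an $L^p$ variational argument, and decay estimates for harmonic measure. The decay requires $\supp\mu$ to have large capacity at many scales between $B_1$ and $B_0$. This is obtained from a local version of the theorem of D\k{a}browski and Tolsa \cite{DT}, which is proved by reworking their long argument. A variant of the rectifiability criterion in \cite[Section 8.4]{To} avoids that step, but it assumes a lower density bound at all the intermediate scales.

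Our proof of Theorem \ref{teomain} uses none of these tools, and its main step takes place at a single scale. By mollification, the theorem reduces to the inequality
$$\Big(\int_{sB}\Delta u\Big)^4\lesssim\Big(\int_B|\nabla u-v|\Big)^2\int_B|\nabla u|\,\Delta u$$
for smooth subharmonic functions in the unit ball $B$, with $0<s<1$. Suppose that the last integral is small. A fixed point argument shows that each function $((x+z)\cdot\nabla u)_+$ is close in $L^2$ to a subharmonic function which vanishes on most of the mass of $\Delta u$. Adding finitely many of these, we get a subharmonic function that nearly dominates $|\nabla u|$, and a Caccioppoli estimate finishes the proof.

Several ideas come from earlier work. Eiderman, Nazarov, and Volberg \cite{ENV} introduced the device of modifying the measure so that an integral bound becomes a pointwise bound on the support, after which subharmonicity can be exploited. They do this by minimizing a functional, as do \cite{NToV}, \cite{GT}, and \cite{To}. We treat one component at a time, and we control the modification with the classical Pohozaev identity. The subharmonicity of positive parts of directional derivatives is a familiar tool in obstacle problems \cite{PSU}. The inequality above is also akin to results on elliptic equations that are only imposed where the gradient is non-zero or large \cite{JL}, \cite{IS}.

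For Theorem \ref{teomain2} we keep the scheme of \cite{GT} and \cite{To}, with a Besicovitch covering in place of the lattice. As in those papers, the last step is an appeal to \cite{NToV}. This is the only result beyond textbook analysis on which our proofs depend. We do not reprove the estimates for the $\beta_2$ coefficients in \cite[Theorem 1.1 and Corollary 1.3]{To}, and we do not use them.

\section{Preliminaries}\label{secprelim}

The notation $a\lesssim b$ means $a\leq Cb$, where $C$ depends only on the dimension unless we say otherwise, and $a\approx b$ means $a\lesssim b\lesssim a$. We write $a_+=\max(a,0)$. Balls are closed unless stated otherwise; the proofs are the same if the balls in the statements above are open.

\subsection{Measures and uniform rectifiability}

A Radon measure $\zeta$ is $n$-Ahlfors regular if $\zeta(B(x,r))\approx r^n$ for $x\in\supp\zeta$ and $0<r\leq\diam(\supp\zeta)$. In this case $\zeta\approx\HH^n|_{\supp\zeta}$. It is uniformly $n$-rectifiable if, in addition, there are $c,M>0$ such that for all these $x,r$ some $M$-Lipschitz image of a ball of radius $r$ in $\R^n$ meets $B(x,r)$ in a set of $\zeta$-measure at least $c\,r^n$. A set $\Gamma$ is uniformly $n$-rectifiable if $\HH^n|_\Gamma$ is. The following theorem is needed only at the very end of the paper.

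\begin{theoremb}[\cite{NToV}]
If $\zeta$ is an $n$-Ahlfors regular measure in $\R^{n+1}$ and $\RR_\zeta$ is bounded in $L^2(\zeta)$, then $\zeta$ is uniformly $n$-rectifiable. The constants depend only on $n$, the Ahlfors regularity constant, and $\|\RR_\zeta\|_{L^2(\zeta)\to L^2(\zeta)}$.
\end{theoremb}

\subsection{The Riesz kernel}

The field $K$ is curl free, and its divergence is a positive multiple of the Dirac mass at $0$. Fix a smooth radial function $\rho\geq0$ with integral $1$ and support in $B(0,1)$, and let $\rho_\ell(x)=\ell^{-n-1}\rho(x/\ell)$. Since $K$ is harmonic away from $0$,
\begin{equation}\label{eqmoll}
K*\rho_\ell=K\ \text{ outside }B(0,\ell),\qquad |K*\rho_\ell|\lesssim\ell^{-n}\ \text{ everywhere}.
\end{equation}
Splitting into dyadic annuli, we also have
\begin{equation}\label{eqpois}
\int\frac{r}{(r+|x-z|)^{n+1}}\,d\mu(z)\lesssim\PP_\mu(x,r).
\end{equation}

\subsection{Normalization}\label{secnorm}

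Our statements are invariant under translations and dilations, so we always take $B_0=B(0,1)$. We set
$$\mu_0=\chi_{3B_0}\mu,\qquad H(x)=\int_{\R^{n+1}\setminus3B_0}\big(K(x-y)-K(-y)\big)\,d\mu(y).$$
In the interior of $3B_0$ the field $H$ is smooth, curl free, and divergence free. By \eqref{eqpois},
\begin{equation}\label{eqH}
|H|+|\nabla H|\lesssim\PP_\mu(B_0)\quad\text{in }2B_0.
\end{equation}
Since $\mu$ may be infinite, $\RR\mu$ is defined only up to an additive constant, which does not affect our statements. We use the representative
$$\RR\mu=\pv\RR\mu_0+H\quad\text{in }2B_0.$$
As in \cite{To}, the existence $\mu$-a.e.\ of this principal value is part of the meaning of the statements; see \cite[Section 1]{DT} and \cite[Section 2.4]{GT} on this point. The truncated form \eqref{eqtrunc} of Theorem \ref{teomain} involves no principal values.

\section{The main lemma}

In this section $B$ is the open unit ball of $\R^d$. Integrals and norms are taken with respect to Lebesgue measure when no other measure is shown.

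\begin{mlemma}\label{lemmain}
Let $d\geq2$ and $0<s<1$. Let $u$ be smooth and subharmonic in a neighborhood of $\overline B$. Then, for every $v\in\R^d$,
$$\Big(\int_{sB}\Delta u\Big)^4\leq C(d,s)\,\Big(\int_B|\nabla u-v|\Big)^2\int_B|\nabla u|\,\Delta u.$$
\end{mlemma}

Let $\lambda$ be the measure $\chi_B\,\Delta u\,dx$, and fix any $t>0$ such that
$$\int|\nabla u|\,d\lambda\leq t^2.$$
The principal step is the following.

\begin{lemma}[Fixed Point Lemma]\label{lemfix}
Let $d\geq3$ and $\psi(x)=x+z$, where $|z|\leq2\sqrt d$. There is a continuous subharmonic function $g\geq0$ in $B$ such that
$$\lambda(\{g>0\})\lesssim t\qquad\text{and}\qquad\|g-(\psi\cdot\nabla u)_+\|_{L^2(B)}\lesssim t.$$
\end{lemma}

\begin{proof}
Let $\EE(x)=c_d|x|^{2-d}$ be the fundamental solution of $-\Delta$. For $a$ in the closed convex set $X=\{a\in C(\overline B):0\leq a\leq1\}$, define
$$w_a=\EE*(a\lambda),\qquad f_a=\psi\cdot\nabla(u+w_a),\qquad Ta=\min\big(1,\,(f_a/t-1)_+\big).$$
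The measure $\lambda$ has bounded density and $\nabla\EE$ is locally integrable. Hence the functions $\nabla w_a$, $a\in X$, are equicontinuous on $\overline B$ and depend continuously on $a$ in the uniform norm. So $T:X\to X$ is continuous with relatively compact image, and by Schauder's theorem \cite[Corollary 11.2]{GiT} it has a fixed point $a$. Write $w=w_a$, $f=f_a$, and $\sigma=a\lambda$. The equation $Ta=a$ gives
\begin{equation}\label{eqfix}
f>t\ \text{ where }a>0,\qquad a=1\ \text{ where }f>2t.
\end{equation}

Let $g=(f-2t)_+$. Since $\Delta(u+w)=(1-a)\Delta u$ in $B$, the function $u+w$ is harmonic in the open set $B\cap\{f>2t\}$. So is $f$, because $\Delta(\psi\cdot\nabla h)=2\Delta h+\psi\cdot\nabla\Delta h$ for every smooth $h$. Thus $g$ is continuous, non-negative, and harmonic where it is positive. Therefore it is subharmonic in $B$.

Next we estimate $\sigma$ and $w$. The field $\nabla\EE$ is odd and satisfies $x\cdot\nabla\EE(x)=(2-d)\EE(x)$, while $\psi(x)-\psi(y)=x-y$. Symmetrizing, we get
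\begin{align*}
\int\psi\cdot\nabla w\,d\sigma&=\frac12\iint(x-y)\cdot\nabla\EE(x-y)\,d\sigma(x)\,d\sigma(y)\\
&=-\frac{d-2}2\int w\,d\sigma=-\frac{d-2}2\int_{\R^d}|\nabla w|^2.
\end{align*}
By \eqref{eqfix} we have $t\,\sigma(B)\leq\int f\,d\sigma$, and so
$$t\,\sigma(B)+\frac{d-2}2\int_{\R^d}|\nabla w|^2\leq\int\psi\cdot\nabla u\,d\sigma\lesssim t^2.$$
Hence $\sigma(B)\lesssim t$ and $\|\nabla w\|_2\lesssim t$. The first assertion of the lemma follows because $\lambda=\sigma$ on $\{g>0\}$. The second follows because $|g-(\psi\cdot\nabla u)_+|\leq2t+|\psi|\,|\nabla w|$.
\end{proof}

\begin{proof}[Proof of Main Lemma \ref{lemmain}]
The case $d=2$ follows from the case $d=3$, applied to the function $(x_1,x_2,x_3)\mapsto u(x_1,x_2)$ with $(1+s)/2$ in place of $s$. So let $d\geq3$, and allow the implicit constants to depend on $s$. Put $A=\int_B|\nabla u-v|$. We have to show that $\lambda(sB)\lesssim(tA)^{1/2}$.

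After a rotation, $v=|v|\,d^{-1/2}(1,\dots,1)$. Let $\psi_1,\dots,\psi_{2d}$ be the fields $x\pm2\sqrt d\,e_i$, $1\leq i\leq d$, and set
$$V=\sum_j(\psi_j\cdot\nabla u)_+,\qquad L=\sum_j(\psi_j\cdot v)_+.$$
For $x\in B$ and $\xi\in\R^d$ we have $\max_j\psi_j(x)\cdot\xi\geq2|\xi|-|\xi|$, so $|\nabla u|\leq V$ in $B$. None of the functions $\psi_j\cdot v=x\cdot v\pm2|v|$ changes sign in $B$, so $L$ is affine in $B$. Clearly $\|V-L\|_{L^1(B)}\lesssim A$.

Let $g_j$ be the function that Lemma \ref{lemfix} associates with $\psi_j$, and let $G=\sum_jg_j$. Then $G$ is continuous, non-negative, and subharmonic in $B$, and $\|G-V\|_{L^2(B)}\lesssim t$. Using also that $|\nabla u|\leq G+|G-V|$, we obtain
\begin{equation}\label{eqG}
\lambda(\{G>0\})\lesssim t,\qquad\|\nabla u\|_{L^2(\{G<t\})}\lesssim t,\qquad\|G-L\|_{L^1(B)}\lesssim A+t.
\end{equation}

Take $\eta\in C_c^\infty(B)$ with $\chi_{sB}\leq\eta\leq1$, and let $q=(t-G)_+$, so that $0\leq q\leq t$. Like any continuous subharmonic function, $G$ belongs to $W^{1,2}_{loc}(B)$ and satisfies $\int\nabla G\cdot\nabla\varphi\leq0$ for all compactly supported non-negative $\varphi\in W^{1,2}(B)$. We use this with $\varphi=\eta^2(t-q)$. Since $\nabla q=-\chi_{\{G<t\}}\nabla G$ and $L$ is affine,
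\begin{align*}
\int|\nabla(\eta q)|^2&=\int q^2\,|\nabla\eta|^2-\int\nabla G\cdot\nabla(\eta^2q)\leq Ct^2-t\int\nabla G\cdot\nabla(\eta^2)\\
&=Ct^2+t\int(G-L)\,\Delta(\eta^2)\lesssim t\,(A+t).
\end{align*}
The function $\eta q$ equals $t$ on $sB\cap\{G=0\}$, and its gradient vanishes a.e.\ outside $\{G<t\}$. By Cauchy--Schwarz and \eqref{eqG},
$$t\,\lambda(sB\cap\{G=0\})\leq\int\eta q\,\Delta u=-\int_{\{G<t\}}\nabla(\eta q)\cdot\nabla u\lesssim\big(t\,(A+t)\big)^{1/2}\,t.$$
Together with the first estimate in \eqref{eqG}, this gives $\lambda(sB)\lesssim(tA)^{1/2}+t$, which suffices if $t\leq A$. If $t>A$, we just write
\[
\lambda(sB)\leq\int\eta\,\Delta u=-\int\nabla\eta\cdot(\nabla u-v)\lesssim A\leq(tA)^{1/2}.\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{teomain}}

We use the notation of Section \ref{secnorm}. First we restate the Main Lemma in terms of Riesz transforms.

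\begin{lemma}\label{lemsmooth}
Let $\nu$ be a positive measure of total mass at most $\mu(3B_0)$ which has a smooth density in the interior of $\frac32B_0$. Then, for every $v\in\R^{n+1}$,
$$\nu(\tfrac54B_0)^4\lesssim\PP_\mu(B_0)^2\int_{\frac43B_0}|\RR\nu+H-v|\,d\nu.$$
\end{lemma}

\begin{proof}
In the interior of $\frac32B_0$ the field $\RR\nu+H-v$ is smooth and curl free, so it equals $\nabla u$ for some $u$. Moreover, $\Delta u$ is a positive dimensional multiple of the density of $\nu$. By Fubini and \eqref{eqH},
$$\int_{\frac43B_0}|\nabla u+v|\,dx\lesssim\nu(\R^{n+1})+\PP_\mu(B_0)\lesssim\PP_\mu(B_0).$$
Now apply Main Lemma \ref{lemmain}, rescaled to $\frac43B_0$, with $s=15/16$ and the vector $-v$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{teomain}]
Let $0<\ell<1/4$ and $\nu=\rho_\ell*\mu_0$, so that $\nu(\frac54B_0)\geq\mu(B_0)$. Let $x\in\frac74B_0$ and $y\in B(x,\ell)$. Using \eqref{eqmoll} and treating the cases $|x-z|\leq3\ell$ and $|x-z|>3\ell$ separately, we see that
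$$\big|K*\rho_\ell(y-z)-\chi_{\{|x-z|>\ell\}}K(x-z)\big|\lesssim\frac{\ell}{(\ell+|x-z|)^{n+1}}\quad\text{for all }z.$$
By \eqref{eqpois} and \eqref{eqH}, it follows that
$$\big|(\RR\nu+H)(y)-(\RR_\ell\mu_0+H)(x)\big|\lesssim\PP_{\mu_0}(x,\ell)+\ell\,\PP_\mu(B_0).$$
The density of $\nu$ at $y$ is $\int\rho_\ell(y-x)\,d\mu_0(x)$, and for $y\in\frac43B_0$ only points $x\in\frac74B_0$ contribute. So Lemma \ref{lemsmooth} yields
\begin{equation}\label{eqtrunc}
\mu(B_0)^4\lesssim\PP_\mu(B_0)^2\int_{\frac74B_0}\Big(|\RR_\ell\mu_0+H-v|+\PP_{\mu_0}(\cdot,\ell)+\ell\,\PP_\mu(B_0)\Big)\,d\mu.
\end{equation}

We let $\ell\to0$, in the same way as in \cite[Section 3]{To}. Since $\RR_*\mu_0\in L^1(\mu|_{2B_0})$, dominated convergence gives $\RR_\ell\mu_0+H\to\RR\mu$ in $L^1(\mu|_{2B_0})$. Also, $\PP_{\mu_0}(\cdot,\ell)\leq2M_n\mu_0\in L^1(\mu|_{2B_0})$, and $\limsup_{\ell\to0}\PP_{\mu_0}(x,\ell)\leq2\,\theta_\mu^{n,*}(x)$ whenever $M_n\mu_0(x)<\infty$. Hence \eqref{eqL1} follows from the reverse Fatou lemma.

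If $B_0$ is $(\PP_\mu,C_0)$-doubling, then $\mu(2B_0)\leq2^{n+1}C_0\,\mu(B_0)$. So \eqref{eqL1} and Cauchy--Schwarz give
$$\Theta_\mu(B_0)^2\,\mu(B_0)^2\lesssim C_0^5\,\mu(B_0)\int_{2B_0}\big(|\RR\mu-v|^2+(\theta_\mu^{n,*})^2\big)\,d\mu.$$
The choice $v=m_{\mu,2B_0}(\RR\mu)$ proves \eqref{eqL2}.
\end{proof}

\section{Proof of Corollary \ref{cororeflec}}

Let $B_0$ be any ball centered in $\supp\mu$. Since $M_n\mu$ is bounded, $\PP_\mu(B_0)<\infty$. In the last proof, the assumption on $\RR_*\mu_0$ served only to make $\RR_\ell\mu_0$ converge in $L^1(\mu|_{2B_0})$. This convergence holds here too, because these functions converge $\mu$-a.e.\ and are bounded in $L^2(\mu)$. Taking for $v$ the constant value of $\RR\mu$ in \eqref{eqL1}, we get $\int_{2B_0}\theta_\mu^{n,*}\,d\mu>0$. \qed

\section{The proof of Theorem \ref{teomain2}}

We keep the notation of Section \ref{secnorm}, we multiply $\mu$ by a constant so that $\mu(B_0)=1$, and we put $v=m_{\mu,2B_0}(\RR\mu)$. Implicit constants may now depend on $C_0$ and $C_1$. Thus $\PP_\mu(B_0)\lesssim1$ and
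\begin{equation}\label{eqgrowth}
\mu_0(B(x,r))\lesssim r^n\quad\text{for all }x\in2B_0,\ r>0.
\end{equation}

\subsection{The low density balls and the approximating measure}

For parameters $\kappa,\delta\in(0,1/10)$, consider the compact set
$$E=\big\{x\in\tfrac32B_0:\ \mu(B(x,r))\geq\delta^{n+1}r^n\text{ for all }0<r\leq1/4\big\}.$$

\begin{keylemma}\label{keylemma}
If $\kappa$ is small enough in terms of $n$, $C_0$, $C_1$, and if $\delta=\kappa^{n+1}$ and $\ve\leq\kappa$, then $\mu(E)>\kappa$.
\end{keylemma}

To prove this, we surround the points outside $E$ by balls with low density and thin boundary. In this subsection the implicit constants do not depend on $\kappa$, $\delta$, or $\ve$.

\begin{lemma}\label{lemballs}
For $\mu$-a.e.\ $x\in\frac32B_0\setminus E$ there is a ball $D$ centered at $x$ such that
$$\rad(D)\leq\delta,\qquad\PP_{\mu_0}(D)\lesssim\delta,\qquad\mu\big((1+\kappa)D\setminus D\big)\lesssim\kappa\,\mu(D).$$
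\end{lemma}

\begin{proof}
Take $r\leq1/4$ with $\mu(B(x,r))<\delta^{n+1}r^n$. Then $\Theta_\mu(x,s)\leq\delta$ for $\delta r\leq s\leq r$. Put $s_k=(1+\kappa)^{-k}\delta r$, and let $k\geq1$ be the least integer such that
$$\mu(B(x,s_{k-1}))\leq(1+\kappa)^{n+2}\,\mu(B(x,s_k)).$$
If there is no such integer, then $\liminf_{s\to0}\mu(B(x,s))/s^{n+1}=0$. By the differentiation theorem for measures \cite[Chapter 2]{Ma}, this happens only on a $\mu$-null set.

The ball $D=B(x,s_k)$ has the first and third properties. By the minimality of $k$, we have $\Theta_\mu(x,s_i)\leq\Theta_\mu(x,s_0)\leq\delta$ for $i<k$. So $\Theta_\mu(x,s)\leq2^n\delta$ for $s_k\leq s\leq r$. Using \eqref{eqgrowth} for the radii larger than $r$, we get $\PP_{\mu_0}(D)\lesssim\delta+s_k/r\lesssim\delta$.
\end{proof}

\begin{proof}[Proof of Key Lemma \ref{keylemma}]
Suppose that $\mu(E)\leq\kappa$. By the Besicovitch covering theorem, there are finitely many balls $D_j=B(x_j,r_j)$ as in Lemma \ref{lemballs}, with bounded overlap, such that $\mu(\frac32B_0\setminus\bigcup_jD_j)\leq2\kappa$. We order them so that $r_1\geq\dots\geq r_N$, and we note that $2D_j\subset\frac74B_0$. Define
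$$Q_j=D_j\setminus\bigcup_{i<j}(1+\kappa)D_i\quad(1\leq j\leq N),\qquad Q_0=3B_0\setminus\Big(\tfrac32B_0\cup\bigcup_{i=1}^N(1+\kappa)D_i\Big),$$
and $Z=3B_0\setminus\bigcup_{j=0}^NQ_j$. With the convention $r_0=0$, we have
\begin{equation}\label{eqsep}
\dist(Q_i,Q_j)\geq\kappa\max(r_i,r_j)\quad\text{for }i\neq j.
\end{equation}
Each point of $Z$ lies in $\frac32B_0\setminus\bigcup_jD_j$ or in one of the shells $(1+\kappa)D_j\setminus D_j$. Hence $Z\subset2B_0$ and $\mu(Z)\lesssim\kappa$.

We discard $Z$ and smooth each $Q_j$, $j\geq1$, at its own scale:
$$\nu=\mu|_{Q_0}+\sum_{j=1}^N\nu_j,\qquad\nu_j=\rho_{\kappa r_j/4}*(\mu|_{Q_j}).$$
For small $\kappa$ we have $\nu(\frac54B_0)\geq\mu(B_0\setminus Z)\geq1/2$. Since $Q_0$ does not meet $\frac32B_0$, Lemma \ref{lemsmooth} gives
\begin{equation}\label{eqlower}
1\lesssim\sum_{j=1}^N\int|\RR\nu+H-v|\,d\nu_j.
\end{equation}

Fix $j\geq1$. Let $U_j\subset2D_j$ be the closed $(\kappa r_j/4)$-neighborhood of $Q_j$, which contains $\supp\nu_j$. By \eqref{eqsep} and \eqref{eqmoll}, on $U_j$ we have
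$$\RR\nu+H-v=\RR\nu_j+H_j,\qquad\text{where }\ H_j=\sum_{0\leq i\leq N,\ i\neq j}\RR(\chi_{Q_i}\mu)+H-v,$$
and $|\RR\nu_j|\lesssim(\kappa r_j)^{-n}\mu(D_j)\lesssim\kappa^{-n}\delta$. For $y,y'\in U_j$ and $z\in Q_i$ with $i\neq j$, the separation \eqref{eqsep} also gives
$$|K(y-z)-K(y'-z)|\lesssim\frac{\kappa^{-n}\,r_j}{(r_j+|x_j-z|)^{n+1}}.$$
So, by \eqref{eqpois} and \eqref{eqH}, the oscillation of $H_j$ on $U_j$ is at most $C\kappa^{-n}\PP_{\mu_0}(D_j)+Cr_j\lesssim\kappa^{-n}\delta$. Since $\nu_j$ has mass $\mu(Q_j)$, we conclude that
\begin{equation}\label{eqmean}
\int|\RR\nu+H-v|\,d\nu_j\leq\Big|\int_{Q_j}H_j\,d\mu\Big|+C\kappa^{-n}\delta\,\mu(Q_j).
\end{equation}

By antisymmetry, $\int_{Q_j}\RR_\ell(\chi_{Q_j}\mu)\,d\mu=0$. Hence, for $\ell<\kappa r_N$,
$$\int_{Q_j}H_j\,d\mu=\int_{Q_j}(\RR_\ell\mu_0+H-v)\,d\mu-\int_{Q_j}\RR_\ell(\chi_Z\mu)\,d\mu.$$
Summing over $j$ and applying Cauchy--Schwarz and (a) to the last term, we get
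$$\sum_{j=1}^N\Big|\int_{Q_j}H_j\,d\mu\Big|\leq\int_{\frac74B_0}|\RR_\ell\mu_0+H-v|\,d\mu+C\mu(Z)^{1/2}.$$
By (a), the functions $\RR_\ell\mu_0$ are bounded in $L^2(\mu|_{\frac74B_0})$. They converge $\mu$-a.e.\ as $\ell\to0$, and therefore also in $L^1(\mu|_{\frac74B_0})$. By (b), the limit of the last integral is at most $C\ve^{1/2}$. Combining this with \eqref{eqlower} and \eqref{eqmean}, we arrive at
$$1\lesssim\ve^{1/2}+\kappa^{1/2}+\kappa^{-n}\delta\lesssim\kappa^{1/2},$$
which is false for small $\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{teomain2}}

Fix $\kappa$, $\delta$, $\ve$ as in the Key Lemma. From now on the constants may depend on them. It remains to place a large part of $E$ inside an Ahlfors regular set on which the Riesz transform is bounded. The construction goes back to Pajot \cite{Pa} and was used for Riesz transforms in \cite{NToV2} and \cite{GT}. We include the details.

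For a small $\gamma>0$, consider the compact set
$$F=\big\{x\in E:\ \mu(E\cap B(x,r))\geq\gamma r^n\text{ for all }0<r\leq1/4\big\}.$$
Each point of $E\setminus F$ is the center of a ball $D\subset2B_0$ with $\mu(E\cap D)\leq\gamma\,\delta^{-n-1}\mu(D)$. By the Besicovitch theorem, $\mu(E\setminus F)\lesssim\gamma$. We fix $\gamma$ so that $\mu(F)\geq\kappa/2$.

By the $5r$-covering theorem, there are balls $A_i=B(y_i,s_i)$, with $y_i\in E\setminus F$ and $s_i=\dist(y_i,F)/100$, such that the balls $4A_i$ are disjoint and the balls $20A_i$ cover $E\setminus F$. Note that $A_i\subset2B_0$ and $\mu(A_i)\approx\mu(20A_i)\approx s_i^n$. Let $S_i$ be the disc cut from $A_i$ by some hyperplane through $y_i$, and define
$$\Gamma=F\cup\bigcup_iS_i,\qquad\zeta=\mu|_F+\sum_i\HH^n|_{S_i},\qquad\wt\mu=\mu|_F+\sum_i\frac{\HH^n(S_i)}{\mu(A_i)}\,\mu|_{A_i}.$$
The set $\Gamma$ is compact, since the discs can accumulate only on $F$. Also $\wt\mu\leq C\mu|_{2B_0}$, so $\RR_{\wt\mu}$ is bounded in $L^2(\wt\mu)$ by (a).

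\begin{lemma}\label{lemAD}
The measure $\zeta$ is $n$-Ahlfors regular, with support $\Gamma$.
\end{lemma}

\begin{proof}
Let $x\in\Gamma$ and $r>0$. The set $F$ and the discs with $s_i\leq r$ contribute at most $\wt\mu(B(x,3r))\lesssim r^n$ to $\zeta(B(x,r))$. If a disc with $s_i>r$ meets $B(x,r)$, then $x\in2A_i$, so there is at most one such disc. This proves the upper bound.

Since $\diam\Gamma\leq4$, it is enough to prove the lower bound for $r\leq1/2$. Suppose first that $x\in F$. If $20A_i$ meets $B(x,r/2)$, then $100s_i\leq r/2+20s_i$, and hence $S_i\subset B(x,r)$. Therefore
$$\gamma\,(r/2)^n\leq\mu(E\cap B(x,r/2))\leq\mu(F\cap B(x,r))+\sum_{i:\,S_i\subset B(x,r)}\mu(20A_i)\lesssim\zeta(B(x,r)).$$
Now let $x\in S_i$. If $r\leq202s_i$, then $\HH^n(S_i\cap B(x,r))\gtrsim r^n$. Otherwise $B(x,r)$ contains a ball of radius $r/2$ centered in $F$, and the first case applies.
\end{proof}

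\begin{lemma}\label{lemL2}
The operator $\RR_\zeta$ is bounded in $L^2(\zeta)$, with norm $\lesssim1$.
\end{lemma}

\begin{proof}
Let $K_\ell(x)=\phi(x/\ell)K(x)$, where $\phi$ is smooth and radial, vanishes in $B(0,1)$, and equals $1$ outside $B(0,2)$. Then $|\nabla K_\ell(x)|\lesssim|x|^{-n-1}$. For $\sigma=\zeta$ or $\sigma=\wt\mu$, the difference $K_\ell*(f\sigma)-\RR_\ell(f\sigma)$ is dominated by the centered Hardy--Littlewood maximal function $M_\sigma f$. So $\RR_\sigma$ is bounded in $L^2(\sigma)$ if and only if the forms
$$\Lambda_\sigma(f,g)=\iint K_\ell(x-y)\,f(y)\,g(x)\,d\sigma(y)\,d\sigma(x)$$
are bounded uniformly in $\ell$.

For $f\in L^2(\zeta)$, let $\wt f$ equal $f$ on $F$ and $m_{\zeta,S_i}(f)$ on $A_i$. Then $\|\wt f\|_{L^2(\wt\mu)}\leq\|f\|_{L^2(\zeta)}$. For $x\in S_i$, put $s(x)=s_i$ and $p_x=\mu|_{A_i}/\mu(A_i)$. For $x\in F$, put $s(x)=0$ and let $p_x$ be the unit mass at $x$. With this notation,
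$$\Lambda_\zeta(f,g)-\Lambda_{\wt\mu}(\wt f,\wt g)=\iint k(x,y)\,f(y)\,g(x)\,d\zeta(y)\,d\zeta(x),$$
where
$$k(x,y)=K_\ell(x-y)-\iint K_\ell(x'-y')\,dp_x(x')\,dp_y(y').$$

The set $S_i\times S_i$ contributes $\Lambda_\zeta(f\chi_{S_i},g\chi_{S_i})-\Lambda_{\wt\mu}(\wt f\chi_{A_i},\wt g\chi_{A_i})$. The Riesz transform is bounded on hyperplanes and in $L^2(\wt\mu)$, so this has modulus at most $C\|f\chi_{S_i}\|_{L^2(\zeta)}\|g\chi_{S_i}\|_{L^2(\zeta)}$. The sum over $i$ is at most $C\|f\|_{L^2(\zeta)}\|g\|_{L^2(\zeta)}$.

If $x\neq y$ do not lie in a common disc, then $|x-y|\geq3(s(x)+s(y))$. On the other hand, $|x-x'|+|y-y'|\leq2(s(x)+s(y))$ in the integral defining $k$. Hence $|k(x,y)|\lesssim(s(x)+s(y))\,|x-y|^{-n-1}$. Splitting into dyadic annuli, we see that these pairs contribute at most
$$C\int\big(|g|\,M_\zeta f+|f|\,M_\zeta g\big)\,d\zeta\lesssim\|f\|_{L^2(\zeta)}\,\|g\|_{L^2(\zeta)}.$$
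Since $\Lambda_{\wt\mu}$ is bounded uniformly in $\ell$, so is $\Lambda_\zeta$.
\end{proof}

By Lemmas \ref{lemAD} and \ref{lemL2} and Theorem B, the set $\Gamma$ is uniformly $n$-rectifiable, with constants depending only on $n$, $C_0$, $C_1$. Since $\mu(\Gamma\cap2B_0)\geq\mu(F)\geq\kappa/2$, Theorem \ref{teomain2} holds with $\tau=\kappa/2$. \qed

\begin{thebibliography}{NToV2}

\bibitem[AMT]{AMT} J. Azzam, M. Mourgoglou, and X. Tolsa, \emph{Mutual absolute continuity of interior and exterior harmonic measure implies rectifiability}, Comm. Pure Appl. Math. 70 (2017), 2121--2163.

\bibitem[AMTV]{AMTV} J. Azzam, M. Mourgoglou, X. Tolsa, and A. Volberg, \emph{On a two-phase problem for harmonic measure in general domains}, Amer. J. Math. 141 (2019), 1259--1279.

\bibitem[DT]{DT} D. D\k{a}browski and X. Tolsa, \emph{The measures with $L^2$-bounded Riesz transform and the Painlev\'e problem}, arXiv:2402.08615.

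\bibitem[ENV]{ENV} V. Eiderman, F. Nazarov, and A. Volberg, \emph{The $s$-Riesz transform of an $s$-dimensional measure in $\R^2$ is unbounded for $1<s<2$}, J. Anal. Math. 122 (2014), 1--23.

\bibitem[GiT]{GiT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[GT]{GT} D. Girela-Sarri\'on and X. Tolsa, \emph{The Riesz transform and quantitative rectifiability for general Radon measures}, Calc. Var. Partial Differential Equations 57 (2018), Paper No. 16.

\bibitem[IS]{IS} C. Imbert and L. Silvestre, \emph{Estimates on elliptic equations that hold only where the gradient is large}, J. Eur. Math. Soc. 18 (2016), 1321--1338.

\bibitem[JL]{JL} P. Juutinen and P. Lindqvist, \emph{Removability of a level set for solutions of quasilinear equations}, Comm. Partial Differential Equations 30 (2005), 305--321.

\bibitem[LT]{LT} L. Lloret and X. Tolsa, \emph{Failure of almost monotonicity of harmonic measure density ratios at points of vanishing codimension-one density}, arXiv:2608.17838.

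\bibitem[Ma]{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[NToV1]{NToV} F. Nazarov, X. Tolsa, and A. Volberg, \emph{On the uniform rectifiability of AD-regular measures with bounded Riesz transform operator: the case of codimension 1}, Acta Math. 213 (2014), 237--321.

\bibitem[NToV2]{NToV2} F. Nazarov, X. Tolsa, and A. Volberg, \emph{The Riesz transform, rectifiability, and removability for Lipschitz harmonic functions}, Publ. Mat. 58 (2014), 517--532.

\bibitem[Pa]{Pa} H. Pajot, \emph{Th\'eor\`eme de recouvrement par des ensembles Ahlfors-r\'eguliers et capacit\'e analytique}, C. R. Acad. Sci. Paris S\'er. I Math. 323 (1996), 133--135.

\bibitem[PSU]{PSU} A. Petrosyan, H. Shahgholian, and N. Uraltseva, \emph{Regularity of free boundaries in obstacle-type problems}, Graduate Studies in Mathematics 136, American Mathematical Society, 2012.

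\bibitem[To]{To} X. Tolsa, \emph{New criteria for the rectifiability of Radon measures in terms of Riesz transforms}, arXiv:2512.14534.

\end{thebibliography}

\end{document}
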